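\documentclass[prb,onecolumn,aps,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\begin{document}

\title{Critical scaling and stretched-exponential localization at the mobility edges of periodic chains with slowly varying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain with commensurate hopping of arbitrary period and a slowly varying potential $V\cos(2\pi\beta n^{v}+\phi)$, $0<v<1$. The positions of its mobility edges $E_c$ are known. Here we determine, with proofs, what happens at them. In a chain of length $L$ the transition has width $L^{v-1}$, and the logarithm of the conductance follows an explicit scaling function across it. Exactly at $E_c$, for almost every $V$, the states are not critical: one solution decays as $2^{-\beta n^{v}/2}$ and all others grow at the same rate. On the metallic side the conductance of the infinite chain vanishes as $\exp(-A|E-E_c|^{-v/(1-v)})$, with $A$ in closed form. The results cover all four mobility edges of the dimerized chain.
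\end{abstract}

\maketitle

\section{Introduction}
\label{n1}

Anderson localization~\cite{and} leaves no room for a metal in a chain with uncorrelated disorder~\cite{scal}. Deterministic potentials escape this rule. The Aubry-Andr\'e model~\cite{AA} has a localization transition that occurs at all energies at once, and some of its generalizations provably have mobility edges~\cite{wang}.

Slowly varying potentials offer another route~\cite{gri,thou,sarma}. For a uniform chain with potential $V\cos(2\pi\beta n^v)$, Das Sarma, He and Xie~\cite{sarma} found mobility edges at $\pm(2-V)$. Liu, Gao, Chen and Guo~\cite{liu} dimerized the hopping. From a heuristic argument and numerics they obtained four edges, $\pm(2-V)$ and $\pm(2\lambda+V)$, and they described the states near these edges as critical. Mosaic, network and ladder versions have been treated similarly~\cite{later}. Power-law localization at the transition has also been proposed on numerical grounds~\cite{varga}.

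Rigorous work concerns the two phases. Stolz~\cite{stolz} proved absolute continuity between the edges of the uniform chain, and his method was developed further in Ref.~\onlinecite{ST}. The Lyapunov exponent was computed for almost every energy by Simon and Zhu~\cite{SZ} and, for general Jacobi matrices, by Kr\"uger~\cite{kru}. These results hold strictly inside the metal, or determine growth only up to a factor $e^{o(L)}$. They therefore do not resolve the transition itself, and to our knowledge the laws below are new.

We consider
\begin{equation}\label{H}
\hat H=-\sum_{n\ge1}t_n(\hat c_n^\dag\hat c_{n+1}+h.c.)+\sum_{n\ge1}[U_n+V\cos\Phi(n)]\hat c_n^\dag\hat c_n,
\qquad \Phi(x)=2\pi\beta x^v+\phi ,
\end{equation}
where $t_n>0$ and $U_n$ have period $q$, $\beta>0$, $0<v<1$, and $\phi$ is arbitrary. Set $\rho=(1-v)/v$. Let $\Delta(e)$ be the trace of the one-period transfer matrix of the clean chain ($V=0$). Fix a band $[e_-,e_+]$ with an open gap, possibly infinite, on each side. Its effective masses are $m_\pm=|\Delta'(e_\pm)|/2q^2$. For $0<V\le V_c=(e_+-e_-)/2$ its mobility edges are
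\[
E_c=e_-+V\quad\text{and}\quad E_c=e_+-V .
\]
The case $q=1$ is the model of Ref.~\onlinecite{sarma}. The case $t_n=1+\lambda(-1)^n$, $U_n=0$ is that of Ref.~\onlinecite{liu}.

Let $g_L(E)$ be the Landauer transmission of the sites $1,\dots,L$ between two clean leads, and define
\begin{equation}\label{F}
F_v(s)=\int_0^1\ln\left(1+e^{su^{\rho}}\right)du .
\end{equation}
We prove the following three statements.

(i) \emph{Finite-size scaling.} Let $0<V\le V_c$, and let $\mathcal C$ be the set of signs for which $E_c\pm V=e_\pm$. It has one element if $V<V_c$ and two if $V=V_c$. As $L\to\infty$,
\begin{equation}\label{R1}
-\frac{\ln g_L(E_c+yL^{v-1})}{\beta L^v}\longrightarrow\sum_{\pm\in\mathcal C}F_v\Big(\pm\frac{y}{\beta v}\sqrt{\frac{m_\pm}{V}}\Big)
\end{equation}
in $L^1(dy)$ on every bounded interval.

(ii) \emph{States at the edge.} For almost every $V\in(0,V_c)$, at each of the two edges,
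\begin{equation}\label{R2}
g_L(E_c)=2^{-\beta L^v[1+o(1)]}.
\end{equation}
At $E=E_c$ the Schr\"odinger equation then has a solution with $(|\psi_n|^2+|\psi_{n+1}|^2)^{1/2}=2^{-\beta n^v[1+o(1)]/2}$. Every solution independent of it grows as $2^{+\beta n^v[1+o(1)]/2}$.

(iii) \emph{Metallic side.} Let $0<V<V_c$, let $m$ be the mass belonging to $E_c$, and let $g_\infty$ denote either $\limsup_L g_L$ or $\liminf_L g_L$. As $E\to E_c$ from inside $(e_-+V,e_+-V)$,
\begin{equation}\label{R3}
|E-E_c|^{z-1}\ln\frac1{g_\infty}\longrightarrow A=\beta\,\Gamma(z)(1-2^{1-z})\zeta(z)\Big(\beta v\sqrt{\frac Vm}\Big)^{z-1},\qquad z=\frac1{1-v}.
\end{equation}
The limit holds in density: for any fixed tolerance, the fraction of energies with $D_0\le|E-E_c|\le2D_0$ that violate it tends to zero with $D_0$.

Section~\ref{n2} reduces the chain to a sequence of parabolic barriers and shows that their logarithmic transmissions add. Section~\ref{n3} derives (i)--(iii) and discusses the critical exponents. Section~\ref{n4} concludes.

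\section{ASYMPTOTIC ARGUMENTS}
\label{n2}

With the local energy $\E(x)=E-V\cos\Phi(x)$, the Schr\"odinger equation reads $\Psi_{n+1}=A_n\Psi_n$, where
\begin{equation}\label{A}
\Psi_n=\begin{pmatrix}\psi_n\\ t_{n-1}\psi_{n-1}\end{pmatrix},\qquad
A_n=\begin{pmatrix}[U_n-\E(n)]/t_n&-1/t_n\\ t_n&0\end{pmatrix}.
\end{equation}
Put $T_L=A_L\cdots A_1$ and $R(\theta)=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$. For $B\in SL(2,\mathbb R)$ define
\[
\N(B)=\ln\frac{\|B\|+\|B\|^{-1}}2=\frac12\ln\frac{\tr B^TB+2}{4}.
\]
The Landauer formula gives $-\ln g_L=2\N(\tilde T_L)$, where $\tilde T_L$ is $T_L$ in the real Bloch bases of the leads. Hence, uniformly on compact subsets of $(e_-,e_+)$,
\begin{equation}\label{land}
-\ln g_L=2\ln\|T_L\|+O(1).
\end{equation}

Let $M(e)$ be the clean one-period matrix and $\kappa(e)=\arccos[\Delta(e)/2]$. Since the gaps are open, $\Delta'\neq0$ on $[e_-,e_+]$ and $M(e_\pm)\ne\pm I$~\cite{teschl}. Each of $M(e_\pm)$ thus has a single eigendirection, and $M(e)$ has no real one inside the band. After a fixed orthogonal change of basis we may therefore assume $M_{12}(e)>0$ on a neighborhood of the band. The original basis is used again only in Lemma~\ref{cut}.

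Let $\M(j)$ be the transfer matrix of the unit cell $qj+1,\dots,qj+q$. It extends smoothly to real $j$ through $\E(qj+1),\dots,\E(qj+q)$. From now on $\Phi$ and $\E$ are evaluated at $qj$. The small parameter is $h(j)=q\Phi'(qj)\asymp j^{v-1}$.

We shall vary a parameter $p$, which is either $E$ at fixed $V$, or $V$ along the line $E=e_-+V$. Thus $\partial_p\E$ equals $1$ or $1-\cos\Phi$. Since $\partial_j^r\Phi=O(h^r)$ for $r\geq1$,
\begin{equation}\label{est}
\M-M(\E),\ \ \partial_j\M=O(h|\sin\Phi|+h^2),\qquad \partial_j^r\M=O(h^r),
\end{equation}
and the same bounds hold after applying $\partial_p$.

The depths to which $\E$ enters the two gaps are $d_+=E+V-e_+$ and $d_-=e_--E+V$. Throughout, $j$ is large, $d_\pm\le C_1h$ for a fixed $C_1$, and $V$ stays in a compact subset of $(0,V_c]$. Constants $c,C$ are uniform under these conditions. The distance $D=\min(\E-e_-,e_+-\E)$ from the gaps satisfies
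\begin{equation}\label{D}
D\ge-\max(d_+,d_-)+\tfrac12V\sin^2\Phi .
\end{equation}

Define $\sigma^2=1-(\tr\M/2)^2$, $G_s=\diag(s^{-1/2},s^{1/2})$ and
\begin{equation}\label{frame}
P_0=\frac1{\sqrt{\M_{12}}}\begin{pmatrix}\M_{12}&0\\(\M_{22}-\M_{11})/2&1\end{pmatrix},\qquad P=P_0G_\sigma .
\end{equation}
Direct multiplication gives
\begin{equation}\label{nf}
P_0^{-1}\M P_0=\begin{pmatrix}\tr\M/2&1\\-\sigma^2&\tr\M/2\end{pmatrix}.
\end{equation}
Where $\sigma^2>0$ it follows that $P^{-1}\M P=R(\kappa_0)$, with $\cos\kappa_0=\tr\M/2$ and $\sin\kappa_0=\sigma$.

We first treat the stretches away from the band edges. The method is the iterated diagonalization of Stolz~\cite{stolz,ST}, with the dependence on $\sigma$ made explicit.

\begin{lemma}\label{adia}
For each $n\ge1$ there is $C_0$ such that the following holds wherever $D\ge C_0h$. One has $\sigma^2\asymp D$. With $\alpha=h/\sigma^2$, there are a frame $\tilde P=P[I+O(\alpha)]$ and a real phase $\kappa_n$ such that
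\begin{align}
\tilde P(j+1)^{-1}\M(j)\tilde P(j)&=R(\kappa_n)+O(\sigma\alpha^{n+1}),\label{ad1}\\
\partial_p\kappa_n&=\kappa'(\E)\,\partial_p\E+O(h/\sigma^3).\label{ad2}
\end{align}
\end{lemma}

\begin{proof}
Equation~(\ref{D}) gives $\sin^2\Phi\le CD$. Since $\sin^2\kappa(\E)\asymp D$, Eq.~(\ref{est}) gives $\sigma^2=\sin^2\kappa(\E)[1+O(h/\sigma)]\asymp D$.

Write $u\in S(f)$ if $|\partial_j^r\partial_p^lu|\le C_rf\,(h/\sigma)^r\sigma^{-2l}$ for all $r\ge0$ and $l=0,1$. Weights multiply under products, and a difference $u(j+1)-u(j)$ gains a factor $h/\sigma=\sigma\alpha$. By Eq.~(\ref{est}), $\M\in S(1)$, $\sigma^2\in S(\sigma^2)$ and $P_0(j+1)^{-1}P_0(j)\in I+S(h)$. Hence $M_1=P(j+1)^{-1}\M(j)P(j)$ has the form
\begin{equation}\label{ind}
M_r=(I+Q_r)R(\kappa_{r-1}),\qquad Q_r\in S(\sigma\alpha^r),\qquad\sin\kappa_{r-1}\in\sigma[1+S(\alpha)],
\end{equation}
with $r=1$.

Assume Eq.~(\ref{ind}) for some $r$. Then $(M_r)_{12}$ and $-(M_r)_{21}$ lie in $\sin\kappa_{r-1}\,[1+S(\alpha^r)]$, and the difference of the diagonal entries lies in $S(\sigma\alpha^r)$. Any unimodular $M$ satisfies $1-(\tr M/2)^2=-M_{12}M_{21}-(M_{11}-M_{22})^2/4$. For large $C_0$, Eq.~(\ref{frame}) applied to $M_r$ therefore yields a frame $P_r\in I+S(\alpha^r)$ with $P_r^{-1}M_rP_r=R(\kappa_r)$ and $\kappa_r-\kappa_{r-1}\in S(\sigma\alpha^r)$. So $M_{r+1}=P_r(j+1)^{-1}M_r(j)P_r(j)$ satisfies Eq.~(\ref{ind}) with $r+1$. Taking $\tilde P=PP_1\cdots P_n$ proves Eq.~(\ref{ad1}).

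Finally, $\partial_p(\kappa_n-\kappa_0)=O(h/\sigma^3)$, and $\partial_p\kappa_0=-\partial_p\tr\M/2\sigma=\kappa'(\E)\partial_p\E+O(h/\sigma^2)$.
\end{proof}

Next we cut the chain at the zeros of the potential. Let $a_k$ be the integer nearest to the solution $j$ of $\Phi=\pi(k-\frac12)$. \emph{Segment} $k$ consists of the cells $a_k\le j<a_{k+1}$. It contains one extremum $j_k$, where $\xi=\Phi-\pi k$ vanishes. On this segment
\[
h=h_k[1+O(|\xi|/k)],\qquad h_k=h(j_k)\propto(\pi k-\phi)^{-\rho}.
\]
The frames $P(a_k)$ and their inverses are bounded, and we define
\[
\T_k=P(a_{k+1})^{-1}\M(a_{k+1}-1)\cdots\M(a_k)P(a_k).
\]
Let $(d,m)=(d_-,m_-)$ for even $k$ and $(d_+,m_+)$ for odd $k$. We call the segment \emph{critical} if $|d|\le C_1h_k$ and \emph{regular} if $d\le-c$.

A critical segment acts as a parabolic barrier. The next lemma is a lattice form of Kemble's transmission formula~\cite{kemble}; see Ref.~\onlinecite{FP} for close turning points in the continuum.

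\begin{lemma}\label{bar}
Let $Y$ be large, with $Y\le Ch_k^{-1/16}$. For a critical or regular segment,
\begin{equation}\label{Tk}
\T_k=R(\theta_k^+)B_kR(\theta_k^-)+O(Y^{-2}).
\end{equation}
In the regular case $B_k=I$. In the critical case $B_k=\diag(e^{-r},e^{r})$ with $\sinh r=e^{\pi\epsilon_k}$, so that
\begin{equation}\label{eps}
\N(B_k)=\tfrac12\ln(1+e^{2\pi\epsilon_k}),\qquad\epsilon_k=\frac{qd}{h_k}\sqrt{\frac mV}.
\end{equation}
Transfer matrices over parts of the segment have norm $O(1/h_k)$.
\end{lemma}

\begin{proof}
Write $h=h_k$ and $\epsilon=\epsilon_k$. In a regular segment $\sigma\asymp1$. Lemma~\ref{adia} with $n=1$ then gives Eq.~(\ref{Tk}) with error $O(h)$, where $\theta_k^\pm$ are the sums of $\kappa_1$ to the right and left of $j_k$.

In a critical segment let $j_\pm$ be the integers nearest to $j_k\pm Yh^{-1/2}$. Outside $[j_-,j_+)$ we have $\sigma\asymp|\xi|$ and $|\xi|\ge\xi_0\asymp Yh^{1/2}$. There $\alpha=O(Y^{-2})$ and $\sum_jh^2/\sigma^3=O(h/\xi_0^2)=O(Y^{-2})$. By Lemma~\ref{adia}, each outer part equals $R(\sum\kappa_1)+O(Y^{-2})$ in the frames $P$.

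For the inner part, suppose first that $\Delta=2$ at the band edge concerned. Put $\mu^2=2qh\sqrt{mV}$ and $X=\mu(j-j_k)$. We have $D=-d+V\xi^2/2+O(\xi^4)$ and $1-\Delta^2/4=2q^2mD+O(D^2)$. With Eq.~(\ref{est}) this gives
\[
\sigma^2=\mu^2(X^2/4-\epsilon)+O(\mu^3Y^3),\qquad P_0(j+1)^{-1}P_0(j)=I+O(\mu^3Y).
\]
By Eq.~(\ref{nf}), one step in the frames $P_0G_\mu$ is
\[
I+\mu\begin{pmatrix}0&1\\ \epsilon-X^2/4&0\end{pmatrix}+O(\mu^2Y^3).
\]
Up to $O(\mu^2Y^4)$ this is the propagator from $X$ to $X+\mu$ of Weber's equation $u''+(X^2/4-\epsilon)u=0$.

The standard solutions $W(\epsilon,\pm X)$ have unit Wronskian. As $X\to+\infty$ they satisfy~\cite{dlmf}
\[
W(\epsilon,X)=\sqrt{2e^{-r}/X}\,[\cos\chi+O(X^{-2})],\qquad
W(\epsilon,-X)=\sqrt{2e^{r}/X}\,[\sin\chi+O(X^{-2})],
\]
\[
\chi(X)=\tfrac14X^2-\epsilon\ln X+\tfrac\pi4+\tfrac12\arg\Gamma(\tfrac12+i\epsilon).
\]
These expansions are uniform for bounded $\epsilon$ and may be differentiated. Let $\mathsf W(X)$ be the fundamental matrix of the two solutions. On the inner part $\|\mathsf W^{\pm1}\|=O(Y^{1/2})$, so conjugation by $\mathsf W$ turns each step into $I+O(\mu^2Y^5)$. There are $O(Y/\mu)$ steps, and their product is
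\[
\mathsf W(X_+)\,[I+O(\mu Y^6)]\,\mathsf W(X_-)^{-1},\qquad X_\pm=\mu(j_\pm-j_k).
\]
Our bound on $Y$ gives $\mu Y^6=O(Y^{-2})$.

At $j_\pm$ we have $\sigma/\mu=\frac12|X_\pm|[1+O(Y^{-2})]$. The expansions then give, with errors $O(Y^{-2})$,
\[
G_\sigma^{-1}G_\mu\mathsf W(X_+)=R(\chi(X_+))B_k^{1/2},\qquad
G_\sigma^{-1}G_\mu\mathsf W(X_-)=R(\tfrac\pi2-\chi(|X_-|))B_k^{-1/2}.
\]
This proves Eq.~(\ref{Tk}).

If $\Delta=-2$ at the edge, multiply Eq.~(\ref{nf}) by $-1$ and conjugate by $\diag(1,-1)$. This returns us to the first case and only reverses the sign of $\chi$. In both cases
\begin{equation}\label{theta}
\theta_k^\pm=\sum_{\text{outer part }\pm}\kappa_1(j)+\varsigma\,\chi(|X_\pm|)+\text{const},\qquad\varsigma\in\{1,-1\},
\end{equation}
with a constant independent of $p$. The bound on partial products follows from $\|P\|,\|G_\mu\|=O(h^{-1/4})$ and $\|\mathsf W\|=O(Y^{1/2})$.
\end{proof}

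It remains to multiply the barriers. If the phases between them were random and independent, the quantities $\N(B_k)$ would add on average~\cite{ATAF}. Here the phases are deterministic, and resonances could cancel the growth. We control them by varying $p$ over an interval $I$, in two settings.

\emph{Setting I.} The coupling $V\le V_c$ is fixed and $p=E$, with $I=\{|E-E_c|\le y_0L^{v-1}\}$. The index $K$ is that of the segment containing site $L$. We take $Y=\ln L$ and $\delta=\ln\ln L/\ln L$.

\emph{Setting II.} Here $p=V$ and $E=e_-+V$, with $I$ a compact interval in $(0,V_c)$. The index $K$ is any large integer. We take $Y=h_K^{-1/16}$ and $\delta=K^{-\min(\rho/8,1)}$.

In both settings every segment with $k_0\le k\le K$ is critical or regular, for a fixed $k_0$. Lemma~\ref{bar} with a fixed $Y$ therefore gives
\begin{equation}\label{bdd}
\|\T_k\|\le C\qquad(k_0\le k\le K).
\end{equation}
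Now fix $\eta\in(0,1)$ and restrict to $k_1=\lceil\eta K\rceil\le k\le K$, where $h_k\asymp h_K$. Constants may depend on $\eta$ for the rest of this section.

The phase between neighboring extrema is $\Theta_k=\theta_k^++\theta_{k+1}^-$. We claim that
\begin{equation}\label{drift}
\partial_p\Theta_k=\frac{\Lambda}{h_k}[1+O(\delta)],
\end{equation}
with $\Lambda\neq0$ independent of $k$. To see this, insert Eq.~(\ref{ad2}) in Eq.~(\ref{theta}). The error terms sum to $O(h^{-1}Y^{-2})$, and $\kappa'$ has one sign throughout the band.

In Setting I, near a critical extremum, $|\kappa'(\E)|=q\sqrt{m/V}\,|\xi|^{-1}+O(1+h/|\xi|^3)$. Its sum over one outer part is $h_k^{-1}[q\sqrt{m/V}\ln(1/\xi_0)+O(1)]$, and $\ln(1/\xi_0)=\frac{1-v}2\ln L+O(\ln\ln L)$. A regular half segment contributes $O(h^{-1})$, and $\partial_E\chi=O(h^{-1}\ln Y)$. So Eq.~(\ref{drift}) holds with
\[
|\Lambda|=\tfrac12(1-v)\,q\ln L\sum_{\pm\in\mathcal C}\sqrt{m_\pm/V}.
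\]

In Setting II we have $\epsilon_k=0$, so $\partial_V\chi=O(Y^2)$. The summand $\kappa'(\E)(1-\cos\Phi)$ is Lipschitz in $\Phi$ and is $O(|\xi|)$ near a critical extremum. Replacing the sum by an integral costs a relative error $O(hY^2+1/k)$. So Eq.~(\ref{drift}) holds with
\[
\Lambda(V)=\int_0^\pi(1-\cos\xi)\,\kappa'\big(e_-+V(1-\cos\xi)\big)\,d\xi ,
\]
which is Lipschitz and nonzero on $I$.

The following estimate limits the cancellation that can occur when two pieces of the chain are joined.

\begin{lemma}\label{cut}
Let $T'$ and $T''$ be the transfer matrices of two adjacent groups of consecutive segments in $[k_1,K]$, with $T'$ on the left. There is a function $\Omega(p)\ge1$ such that
\[
\|T''T'\|\ge\frac{\|T''\|\,\|T'\|}{4\Omega},\qquad\int_I\Omega^{1/2}\,dp\le C|I| .
\]
\end{lemma}

\begin{proof}
Use the basis of Eq.~(\ref{A}) and let $\operatorname{Im}p\ge0$, so that $\operatorname{Im}\E\ge0$. The current $J(u)=\operatorname{Im}(\bar u_1u_2)$ obeys
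\begin{equation}\label{flux}
J(\Psi_{n+1})-J(\Psi_n)=|\psi_n|^2\operatorname{Im}\E(n).
\end{equation}
Hence $u=T'(1,i)^T$ has $J\ge1$, and $\tilde u=T''^{-1}(1,-i)^T$ has $J\le-1$. Since $|u_2\pm iu_1|^2=|u|^2\pm2J(u)$, the functions
\[
w=\frac{u_2-iu_1}{u_2+iu_1},\qquad\tilde w=\frac{\tilde u_2+i\tilde u_1}{\tilde u_2-i\tilde u_1}
\]
are analytic and of modulus less than one in the closed upper half plane. Moreover,
\[
2|\det(u,\tilde u)|=|1-w\tilde w|\,|u_2+iu_1|\,|\tilde u_2-i\tilde u_1|\ge|1-w\tilde w|\,|u|\,|\tilde u|.
\]
For real $p$ we have $|u|\ge\|T'\|$, $|\tilde u|\ge\|T''\|$ and $|\det(u,\tilde u)|\le2\|T''T'\|$. The first claim follows with $\Omega=\max(1,|1-w\tilde w|^{-1})$.

Now take $p=p_0+ih$, where $p_0\in I$ and $h$ is evaluated at the junction. On the last $\lfloor1/4h\rfloor$ cells before the junction, $|\cos\Phi|\le\frac12$. There $\operatorname{Im}\E\ge h/2$ and $\sigma\asymp1$. Each of these cells is a rotation plus $O(h)$ in the frames $P$ taken at $p_0$, so $|\Psi_n|\asymp|u|$ on all of them. Equation~(\ref{flux}) gives $J(u)\ge c|u|^2$, and therefore $1-|w(p_0+ih)|\ge c$.

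The function $f=(1-w\tilde w)^{-1/2}$ has $|\arg f|\le\pi/4$. Thus $\operatorname{Re}f$ is positive and harmonic, and $|f|\le\sqrt2\operatorname{Re}f$. Poisson's formula gives
\[
\int_{p_0-h}^{p_0+h}|f|\,dp\le Ch\operatorname{Re}f(p_0+ih)\le Ch .
\]
Since $|I|\ge ch$, we can cover $I$ by $O(|I|/h)$ such intervals.
\end{proof}

We also use the Herman--Avila--Bochi formula~\cite{HAB}: for any $Z_1,\dots,Z_N\in SL(2,\mathbb R)$,
\begin{equation}\label{hab}
\frac1{2\pi}\int_0^{2\pi}\N\big(Z_NR(\vartheta)\cdots Z_1R(\vartheta)\big)\,d\vartheta=\sum_{i=1}^N\N(Z_i).
\end{equation}

\begin{lemma}\label{add}
Let $N=\lfloor\sqrt{\ln(1/\delta)}\rfloor$. In both settings, for $p\in I$ outside a set of measure $Ce^{-\sqrt N}|I|$,
\begin{equation}\label{sum}
\ln\|\T_{K-1}\cdots\T_{k_1}\|=\sum_{k=k_1}^{K-1}\N(B_k)+O(K/\sqrt N).
\end{equation}
\end{lemma}

\begin{proof}
Group the segments into $N'\asymp K/N$ blocks of $N$ segments each. The remainder contributes $O(N)$. Let $\Pi_b$ be the product over block $b$, and $k_b$ its first index. Note that $C^N=\delta^{-o(1)}$ and $\delta\ge1/K$.

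\emph{The blocks.} Divide $I$ into intervals $[p_0,p_0+\ell]$ with $\ell\asymp\delta^{-1/2}h_K/|\Lambda|$. On each of them $B_k$ varies by $O(\delta^{1/2})$. Indeed, $B_k$ is constant in Setting II, and $\ell/h_K=O(\delta^{1/2})$ in Setting I. In Setting II, $\Lambda$ varies by $O(\ell)=O(\delta)$. So for all $k$ in block $b$, Eq.~(\ref{drift}) gives
\[
\Theta_k(p_0+x)=\Theta_k(p_0)+\tau_bx+O(N\delta^{1/2}),\qquad\tau_b=\Lambda(p_0)/h_{k_b}.
\]
All phases in a block thus shift together. Since $Y^{-2}=O(\delta)$, Eqs.~(\ref{Tk}) and~(\ref{hab}) yield
\begin{equation}\label{blk}
\N(\Pi_b)=\sum_{k\in b}\N(B_k)+f_b(\tau_bx)+O(C^N\delta^{1/2}),
\end{equation}
where $f_b$ is $2\pi$-periodic with mean zero. Up to a constant, $2f_b$ is the logarithm of a trigonometric polynomial that is at least $1$, has degree at most $2N$, and has coefficients $O(C^N)$. Hence $|f_b''|\le C^N$, and the $l$th Fourier coefficient of $f_b$ is at most $C^N/l^2$.

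Different blocks shift at different rates. From $1/h_k\propto(\pi k-\phi)^\rho$ we get
\[
|\tau_b-\tau_{b'}|\,\ell\ge c\,\delta^{-1/2}|b-b'|/N'.
\]
For $l\ne0$ and any coefficients $|c_b|\le1$, it follows that
\[
\frac1\ell\int_0^\ell\Big|\frac1{N'}\sum_bc_be^{il\tau_bx}\Big|^2dx
\le\frac1{N'^2}\sum_{b,b'}\min\Big(1,\frac2{|\tau_b-\tau_{b'}|\ell}\Big)
\le C\Big(\frac1{N'}+\delta^{1/2}\ln\frac1\delta\Big).
\]
Summing over $l$, the root mean square of $N'^{-1}\sum_bf_b(\tau_bx)$ is at most $C^N\delta^{1/5}\le\delta^{1/6}$. By Chebyshev's inequality this average has modulus at most $1$ outside a fraction $\delta^{1/3}\le e^{-\sqrt N}$ of $I$. There, Eq.~(\ref{blk}) gives
\begin{equation}\label{blks}
\sum_b\ln\|\Pi_b\|=\sum_k\N(B_k)+O(N').
\end{equation}

\emph{The junctions.} Apply Lemma~\ref{cut} each time a block is added to the product of the preceding ones. Together with submultiplicativity, this gives
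\[
0\le\sum_b\ln\|\Pi_b\|-\ln\|\Pi_{N'}\cdots\Pi_1\|\le CN'+\sum_b\ln\Omega_b .
\]
By convexity, $\exp[(2N')^{-1}\sum_b\ln\Omega_b]\le N'^{-1}\sum_b\Omega_b^{1/2}$, and the right side has bounded mean over $I$. So $\sum_b\ln\Omega_b\le2N'\sqrt N$ outside a fraction $Ce^{-\sqrt N}$ of $I$. With Eq.~(\ref{blks}) and $N'\sqrt N\asymp K/\sqrt N$, this proves Eq.~(\ref{sum}).
\end{proof}

\section{ANALYTICAL RESULTS}
\label{n3}

We now derive the three statements of Sec.~\ref{n1}. Site $L$ lies in segment $K=2\beta L^v+O(1)$. By Eq.~(\ref{bdd}), the segments with $k<\eta K$ change $\ln\|T_L\|$ by at most $C\eta K+O(1)$, where $C$ does not depend on $\eta$. By Lemma~\ref{bar}, the last, incomplete segment changes it by $O(\ln L)$.

\emph{Proof of (i).} Use Setting I with $E=E_c+yL^{v-1}$. The critical segments have $d_\pm=\pm yL^{v-1}$, for the signs in $\mathcal C$. Since $h_k=2\pi q\beta v\,(qj_k)^{v-1}$, Eq.~(\ref{eps}) becomes
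\[
2\pi\epsilon_k=s_\pm(k/K)^\rho+o(1),\qquad s_\pm=\pm\frac y{\beta v}\sqrt{\frac{m_\pm}V}.
\]
Each sign accounts for every second segment. Therefore
\[
2\sum_{k=k_1}^{K-1}\N(B_k)=\beta L^v\Big[\sum_{\pm\in\mathcal C}\int_\eta^1\ln(1+e^{s_\pm u^\rho})\,du+o(1)\Big].
\]
Apply Lemma~\ref{add} and Eq.~(\ref{land}), and then let $\eta\to0$. This gives Eq.~(\ref{R1}) in measure. Its left side is uniformly bounded for $|y|\le y_0$ by Eq.~(\ref{bdd}), so the convergence also holds in $L^1$.\hfill$\square$

\emph{Proof of (ii).} The substitution $\hat H\to-\hat H$, $\psi_n\to(-1)^n\psi_n$ preserves the form of Eq.~(\ref{H}) and exchanges upper and lower edges. It is therefore enough to use Setting II. There $\N(B_k)=\frac12\ln2$ for even $k$ and $\N(B_k)=0$ for odd $k$.

Apply Lemma~\ref{add} along $K_i=\lfloor(1+\eta)^i\rfloor$. Then $N\asymp\sqrt i$, so the exceptional sets have measures $O(e^{-ci^{1/4}})$, which are summable. By the Borel--Cantelli lemma, for almost every $V\in I$, Eq.~(\ref{sum}) holds for all large $i$. By Eq.~(\ref{bdd}), passing from $K_i$ to any $K\le K_{i+1}$ costs at most $C\eta K$. Let $\eta\to0$ along a sequence and exhaust $(0,V_c)$ by intervals $I$. For almost every $V$ we obtain
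\[
\lim_{K\to\infty}K^{-1}\ln\|\T_K\cdots\T_{k_0}\|=\tfrac14\ln2 .
\]
With Eq.~(\ref{land}) this is Eq.~(\ref{R2}).

Ruelle's theorem~\cite{ruelle} states that if products of bounded $SL(2,\mathbb R)$ matrices have a positive limiting growth rate, then one direction contracts at that rate and all others expand at it. This gives the behavior of the solutions at the ends of the segments. Inside a segment $\ln|\Psi_n|$ varies by only $O(\ln n)$, by Lemma~\ref{bar}.\hfill$\square$

\emph{Proof of (iii).} Let $D_0\le|E-E_c|\le2D_0$. Fix a large number $S$ and split the chain at $L_1=\lceil(S/D_0)^{1/(1-v)}\rceil$, which lies in a segment $K_1\asymp(S/D_0)^{1/\rho}$.

The first part is covered by (i), with $s<0$ and $|s|\asymp S$. Expanding the logarithm in Eq.~(\ref{F}) gives
\[
|s|^{1/\rho}F_v(s)\longrightarrow\int_0^\infty\ln(1+e^{-u^\rho})\,du=\Gamma(z)(1-2^{1-z})\zeta(z)\qquad(s\to-\infty),
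\]
where $z=1+1/\rho=1/(1-v)$. Also $L_1^v|s|^{-1/\rho}=(\beta v\sqrt{V/m}/|E-E_c|)^{1/\rho}$. So as $D_0\to0$, the quantity $|E-E_c|^{1/\rho}\ln(1/g_{L_1})$ lies, in measure, within a distance of $A$ that tends to zero as $S\to\infty$.

Beyond $L_1$, Eq.~(\ref{D}) gives $D\ge D_0+c\xi^2$, while $h_k\le C(D_0/S)(K_1/k)^\rho$. For large $S$, Lemma~\ref{adia} thus applies on the whole remaining half line. Choose $n>1/\rho$. The errors in Eq.~(\ref{ad1}), summed over segment $k$, are at most
\[
Ch_k^n\int_{-\infty}^\infty(D_0+\xi^2)^{-n-1/2}d\xi\le C(h_k/D_0)^n .
\]
Their sum over $k\ge K_1$ is at most $CK_1S^{-n}$. The frames have norm $O(D_0^{-1/4})$. Therefore
\[
\sup_{L\ge L_1}\big|\ln g_L-\ln g_{L_1}\big|\le CS^{1/\rho-n}D_0^{-1/\rho}+C\ln(1/D_0).
\]
Multiply by $|E-E_c|^{1/\rho}$, let $D_0\to0$, and then let $S\to\infty$. This proves Eq.~(\ref{R3}).\hfill$\square$

We turn to the critical exponents. On the insulating side, $F_v(s)\sim vs$ as $s\to+\infty$. For $V<V_c$ the limit in Eq.~(\ref{R1}) then corresponds to $-\ln g_L\simeq2\gamma L$, with
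\[
\gamma=\tfrac12\sqrt{m/V}\,|E-E_c| .
\]
This agrees with the linear vanishing of the Lyapunov exponent found in Refs.~\onlinecite{sarma,liu}, whose exponent does not depend on $v$. The crossover in Eq.~(\ref{R1}), however, is governed by a second and much larger length,
\[
L_*=\Big(\frac{\beta v\sqrt{V/m}}{|E-E_c|}\Big)^{1/(1-v)}\gg\gamma^{-1}.
\]
The finite-size exponent is thus $1/(1-v)$, and the conductance is not a function of $\gamma L$ alone.

For the dimerized chain of Ref.~\onlinecite{liu}, with $0<\lambda<1$, one has $\Delta(e)=(e^2-2-2\lambda^2)/(1-\lambda^2)$. The bands are $\pm[2\lambda,2]$ and $V_c=1-\lambda$. The masses are
\[
m=\frac1{2(1-\lambda^2)}\ \text{ at }E_c=\pm(2-V),\qquad m=\frac\lambda{2(1-\lambda^2)}\ \text{ at }E_c=\pm(2\lambda+V).
\]
For the value $v=\frac12$ used there, our formulas reduce to
\[
F_{1/2}(s)=-\frac1s\Big[\mathrm{Li}_2(-e^s)+\frac{\pi^2}{12}\Big],\qquad
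\ln g_\infty\simeq-\frac{\pi^2\beta^2}{24}\,\frac{\sqrt{V/m}}{|E-E_c|}.
\]
The inner and outer edges share one scaling function and differ only through $m$. At $V=1-\lambda$ they merge in pairs. The two contributions to Eq.~(\ref{R1}) then add, and the scaling function equals $2\ln2$ at $y=0$.

\section{Conclusions}
\label{n4}

We have determined the critical behavior at the mobility edges of a periodic chain with a slowly varying cosine potential, for every period and every $0<v<1$. At an edge, each period of the potential contains one barrier that transmits with probability $1/2$, and the logarithms of the transmissions add. This produces the scaling function $F_v$, stretched-exponential states with the rate $\frac12\beta\ln2$, and an essential singularity of the conductance on the metallic side. The rate depends on neither the hopping nor $V$.

The exceptional sets are part of the statements. Result (ii) holds for almost every $V$, and we do not decide it for a prescribed value. Results (i) and (iii) hold for every admissible $V$, but allow a vanishing fraction of resonant energies. Whether these exceptional sets can be described arithmetically remains open.

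\end{document}
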